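\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\KS}{\mathrm{KS}}
\newcommand{\hex}{\mathrm{hex}}
\newcommand{\Speh}{\mathrm{Speh}}
\newcommand{\ABV}{\mathrm{ABV}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SSu}{SS}
\DeclareMathOperator{\Evs}{\mathsf{Evs}}

\begin{document}

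\title[The smallest non-singleton ABV-packets]{The smallest non-singleton ABV-packets for $p$-adic general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cunningham, Fiori and Kitt found an ABV-packet with two elements for $p$-adic $\GL_{16}$ and expected it to be the simplest non-singleton packet of a general linear group. We prove that $16$ is optimal: all ABV-packets of $p$-adic $\GL_n$ are singletons if and only if $n\leq 15$. We also classify the exceptions for $n=16$. Up to twisting there are exactly two, the known one and a second one, which contains a Speh representation. No machine computation is used. Finally, we show that every tame Langlands parameter whose conormal bundle has no open orbit acquires a non-singleton packet when it is doubled.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $F$ be a $p$-adic field. The Langlands parameters for $\GL_n(F)$ with a given infinitesimal parameter correspond to the orbits of a group $H$ on a vector space $V$. Write $C_\phi$ for the orbit of $\phi$ and $\pi_\phi$ for the irreducible representation with parameter $\phi$. Following Vogan \cite{Vogan}, the ABV-packet of $\phi$ is defined in \cite{CFMMX} by
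\[
\Pi^\ABV_\phi=\{\pi_{\phi'} \mid \Evs_{C_\phi}\IC(\one_{C_{\phi'}})\neq 0\},
\]
where $\Evs$ is the microlocal vanishing cycles functor. This set contains $\pi_\phi$, and its other members form the \emph{corona} of $\phi$.

The corona is empty for parameters of Arthur type \cite{CR,Lo}. More generally, Droschl has recently proved that it is empty whenever the conormal bundle to $C_\phi$ has an open orbit \cite[Theorem 4.2]{Droschl}. On the other hand, Cunningham, Fiori and Kitt \cite{CFK} used the Kashiwara--Saito singularity \cite{KS} to find a parameter $\phi_\KS$ for $\GL_{16}(F)$ whose packet has exactly two elements. Searches in lower rank led them to expect that no simpler example exists. Droschl's theorem does not decide this, because conormal bundles without an open orbit already occur for $\GL_8$.

\subsection{Main result}

We determine all coronas in rank at most $16$ (Corollary~\ref{cor:main}).
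\begin{enumerate}
\item \emph{All ABV-packets of $\GL_n(F)$ are singletons if and only if $n\le 15$.}
\item \emph{Up to twisting by a character, $\GL_{16}(F)$ has exactly two non-singleton ABV-packets:}
\[
\Pi^\ABV_{\phi_\KS}=\{\pi_\KS,\pi_\psi\}
\qquad\text{and}\qquad
\Pi^\ABV_{\phi_\hex}=\{\pi_\hex,\pi_\Speh\}.
\]
\end{enumerate}
The first packet is that of \cite{CFK}. In the second, $\pi_\Speh$ is the Speh representation with Arthur parameter $\Sym^3\boxtimes\Sym^3$, and $\pi_\hex$ is defined in Section~\ref{sec:reps}. So the rank in \cite{CFK} is the least possible, but the example is one of two in that rank.

We also prove a result valid in all ranks. The parameter $\phi_\KS$ is the double of a parameter for $\GL_8(F)$ whose conormal bundle has generic orbits of codimension one. Theorem~\ref{thm:multiples} shows that for \emph{every} parameter $\phi$ with this property, and more generally for every tame $\phi$ with no open conormal orbit,
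\[
\#\Pi^\ABV_{\phi^{\oplus k}}\ \geq\ \lfloor k/2\rfloor+1\qquad (k\geq 1).
\]

\subsection{Geometry}

The space $V$ is a representation variety for a quiver of type $A$. The question is when the singular support of an intersection cohomology sheaf on $V$ contains the conormal bundle to a smaller orbit. We take an example of least dimension. Two reductions of Kashiwara and Saito then force certain ranks of a generic conormal vector to be small, while genericity forces them to be large. In total dimension at most $16$ only three dimension vectors survive the comparison:
\[
(1,2,3,3,3,2,1),\qquad (2,4,4,4,2),\qquad (1,2,3,4,3,2,1).
\]
Reflections eliminate the first and leave a single candidate for each of the others. For the last one we compute the vanishing cycles directly. They are governed by the eigenlines of a $2\times2$ matrix.

\subsection{Consequences}

The stable distributions $\Theta_\phi$ proposed by Vogan, as normalized in \cite{CFK}, are the irreducible characters of $\GL_n(F)$ for all $n\le15$. For $n=16$ the only exceptions are the twists of
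\[
\Theta_{\phi_\KS}=\Theta_{\pi_\KS}+\Theta_{\pi_\psi}
\qquad\text{and}\qquad
\Theta_{\phi_\hex}=\Theta_{\pi_\hex}+\Theta_{\pi_\Speh}.
\]
The classification also shows that the singular support of $\IC(\one_{C_\psi})$ has exactly two components. This was announced in \cite{KS}, and it is noted in \cite{CFK} that no proof was given there.

For tame parameters, Theorem~\ref{thm:multiples} and Droschl's theorem together give a criterion: the conormal bundle of $\phi$ has an open orbit if and only if $\phi\oplus\phi$ has no corona. This covers all quivers with at most five vertices. We do not obtain a criterion for arbitrary parameters; see Section~\ref{ssec:question}.

\subsection*{Relation to earlier work}

Lemma~\ref{lem:reduction} is the reduction by crystal operators and reflections used in \cite{KS}; we include a proof of the form we need. The pair $(\phi_\hex,\phi_\Speh)$ corresponds to the hexagon permutation in $S_8$. Braden found $2$-torsion in the intersection cohomology of its Schubert variety \cite[Appendix]{WB}, and Vilonen and Williamson showed that reducibility modulo a prime forces a reducible characteristic cycle \cite{VW}. So we do not claim the singularity as new, and our use of a self-intersection number in Section~\ref{ssec:hexcalc} follows Braden's idea.

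The parameter for $\GL_8(F)$ mentioned above corresponds to Leclerc's imaginary vector \cite{Leclerc}. Geiss and Schr\"oer related it to self-extensions of modules over the preprojective algebra \cite{GS}, and Baumann studied its multiples when comparing the canonical and semicanonical bases \cite{Baumann}. Section~\ref{sec:multiples} uses a torus fixed point argument of the kind found in \cite{ABV,CR,Hazeltine}. The $\GL_k$-symmetry of a $k$-fold direct sum, on which that section relies, is also used in \cite{Droschl}.

\section{The hexagon representation of $\GL_{16}(F)$}\label{sec:reps}

\subsection{Four Langlands parameters}

Let $\nu$ be the norm character of $W_F$. The parameter of \cite{CFK} is $\phi_\KS=\phi_1\oplus\phi_1$, where
\[
\phi_1=\nu^{3/2}\Sym^1\oplus\Sym^2\oplus\Sym^0\oplus\,\nu^{-3/2}\Sym^1 .
\]
Its coronal representation $\pi_\psi$ has Arthur parameter $\psi=(\Sym^3\boxtimes\Sym^1)\oplus(\Sym^1\boxtimes\Sym^3)$. Now set
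\begin{align*}
\phi_\hex&=\bigoplus_{\pm}\bigl(\nu^{\pm5/2}\Sym^1\oplus\,\nu^{\pm1}\Sym^2\oplus\,\nu^{\pm1}\Sym^0\oplus\,\nu^{\pm1/2}\Sym^1\bigr),\\
\phi_\Speh&=\bigoplus_{\pm}\bigl(\nu^{\pm3/2}\Sym^3\oplus\,\nu^{\pm1/2}\Sym^3\bigr).
\end{align*}
We label the corresponding representations and orbits by the same subscripts.

\subsection{Moduli spaces and multisegments}\label{ssec:moduli}

Let $d=(d_i)_{i\in\ZZ}$ be a finitely supported sequence of non-negative integers, and put $|d|=\sum d_i$. Let $E=\bigoplus E_i$ with $\dim E_i=d_i$, and set
\[
V=\bigoplus_i\Hom(E_i,E_{i+1}),\qquad H=\prod_i\GL(E_i),\qquad \mathfrak h=\operatorname{Lie}H .
\]
An infinitesimal parameter $\lambda$ for $\GL_n(F)$ is a semisimple representation of $W_F$. Its irreducible constituents fall into strings $\{\sigma\nu^i\}_{i\in\ZZ}$, and each string gives a sequence of multiplicities. Place these sequences side by side, separated by zeros, to form $d$. By Schur's lemma the Vogan variety of $\lambda$, with its group action, is the pair $(V,H)$ above. We have $|d|\leq n$, with equality exactly when every $\sigma$ is a character.

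The $H$-orbits in $V$ are classified by multisegments, which record the graded Jordan blocks of $x\in V$. When we display $d$, its first non-zero entry is $d_1$. The orbits $C_\KS$ and $C_\psi$ have $d=(2,4,4,4,2)$. The orbits $C_\hex$ and $C_\Speh$ have $d=(1,2,3,4,3,2,1)$ and multisegments
\begin{align*}
\underline m_\hex&=\{[1,2],[2,4],[3,3],[3,4],[4,5],[4,6],[5,5],[6,7]\},\\
\underline m_\Speh&=\{[1,4],[2,5],[3,6],[4,7]\}.
\end{align*}
Here $[a,b]$ stands for $\nu^{(a+b)/2-4}\Sym^{b-a}$. In this case $\dim H=44$, and the stabilizers have dimensions $18$ and $10$. Hence $\dim C_\hex=26$ and $\dim C_\Speh=34$.

\subsection{Relation to the hexagon permutation}

Adjoin the empty segments $[a,a-1]$, $3\le a\le 6$, to $\underline m_\Speh$. The two multisegments then have the same eight left ends and the same eight right ends. They match left ends with right ends by the permutations $14327658$ and $46718235$, and the latter is the hexagon permutation. This explains our notation; we make no other use of it.

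\section{Geometry of the conormal variety}

\subsection{The conormal bundle}\label{ssec:conormal}

The trace pairing $\langle\ ,\ \rangle$ identifies $V^*$ with $\bigoplus_i\Hom(E_{i+1},E_i)$. The variety
\[
\Lambda=\{(x,y)\in V\times V^*\mid xy=yx\}
\]
is the union of the conormal bundles $\Lambda_C$ of the orbits $C\subset V$. Its irreducible components are the closures $\overline{\Lambda_C}$, each of dimension $\dim V$. Each component is also the closure of the conormal bundle $\Lambda_{C^*}$ of an orbit $C^*\subset V^*$. We call the restrictions of $x$ and $y$ to the spaces $E_i$ \emph{arrows}.

We recall the following from \cite[Section 7]{CFMMX}; see also \cite[Section 4]{CFK}. Let $\mathcal F$ be an equivariant perverse sheaf on $V$. Up to a fixed shift, $\Evs_C\mathcal F$ is obtained by taking the vanishing cycles of $\mathcal F\boxtimes\one_{C^*}$ for $\langle\ ,\ \rangle\colon V\times C^*\to\CC$ and restricting to a dense open subset $\Lambda_C^{\rm gen}$ of $\Lambda_C$. It is a local system, and it is non-zero if and only if $\Lambda_C$ lies in the singular support $\SSu(\mathcal F)$. For $\mathcal F=\IC(\one_C)$ it has rank one.

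We call $(C,C')$ a \emph{coronal pair} if
\[
C\neq C'\qquad\text{and}\qquad \Lambda_C\subset\SSu(\IC(\one_{C'})).
\]

This notion does not depend on the orientation of the quiver. Choose one of the two arrows between $i$ and $i+1$ for each $i$, and let $V_\Omega$ be the representation space of the resulting quiver $\Omega$. Under the standard identification $T^*V_\Omega=V\times V^*$, each component $Z$ of $\Lambda$ is the closure of the conormal bundle to an orbit $O_{Z,\Omega}\subset V_\Omega$. Moreover,
\begin{equation}\label{eq:orientation}
\SSu(\IC(\one_{O_{Z,\Omega}}))\ \text{is independent of }\Omega ;
\end{equation}
see \cite[\S13]{Lu91} and \cite[\S6]{KS}. Indeed, partial Fourier transforms match the simple equivariant perverse sheaves for different $\Omega$ and preserve singular supports \cite[Theorem 5.5.5]{KSch}. They respect the labels $Z$ because singular supports are unitriangular for the closure order.

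Consequently coronal pairs are preserved by two symmetries. One is \emph{transposition}, $(x,y)\mapsto({}^ty,{}^tx)$. The other is \emph{reversal}, which sends $i$ to $-i$ and exchanges $x$ and $y$.

\subsection{Generic conormal vectors}

Put
\[
c_i=2d_i-d_{i-1}-d_{i+1},\qquad e_i=d_i-c_i=d_{i-1}+d_{i+1}-d_i .
\]
A point $(x,y)\in\Lambda$ gives maps
\[
E_i\xrightarrow{\ \beta_i=(y,x)\ }E_{i-1}\oplus E_{i+1}\xrightarrow{\ \alpha_i=(x,-y)\ }E_i,
\qquad \alpha_i\beta_i=0 .
\]
We attach the following numbers to an orbit $C$ by evaluating at a generic point of $\Lambda_C$:
\begin{gather*}
a_i=\rank(x|_{E_i}),\qquad b_i=\rank(y|_{E_{i+1}}),\qquad z_i=\rank(xy|_{E_i}),\\
t_i=\dim\coker\alpha_i,\qquad s_i=\dim\ker\beta_i,\qquad
j_i=\dim(\ker\alpha_i/\im\beta_i)=t_i+s_i-c_i .
\end{gather*}
Transposition exchanges $a_i$ with $b_i$ and $t_i$ with $s_i$. Write $r_+=\max(r,0)$.

\begin{lemma}\label{lem:generic}
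\begin{enumerate}
\item[(a)] If $j_i>0$, then $\ker\beta_i\subset\im\alpha_i$ and $\rank\beta_i\alpha_i=e_i-j_i$ at a generic point.
\item[(b)] $a_i+b_i=\min(d_i+z_{i+1},\,d_{i+1}+z_i)$.
\item[(c)] If $z_i=0$, then $t_i=(d_i-a_{i-1}-b_i)_+$ and $s_i=(d_i-b_{i-1}-a_i)_+$.
\item[(d)] If $z_i=0$ and $t_i,s_i>0$, then
\[
j_i=(d_{i-1}-d_i-z_{i-1})_++(d_{i+1}-d_i-z_{i+1})_+ .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A generic point of $\Lambda_C$ lies on only one component of $\Lambda$, and the ranks in question are maximal there. So no irreducible family in $\Lambda$ through this point can increase any of them.

(a) Suppose $v\in\ker\beta_i\setminus\im\alpha_i$, and choose $w\in\ker\alpha_i\setminus\im\beta_i$. Let $\xi\colon E_i\to\CC w$ kill $\im\alpha_i$ and send $v$ to $w$. Replacing $\beta_i$ by $\beta_i+\epsilon\xi$ changes neither $\alpha_i\beta_i$ nor $\beta_i\alpha_i$, so we remain in $\Lambda$. It increases the rank of $\beta_i$, which is impossible. Hence $\ker\beta_i\subset\im\alpha_i$, and $\rank\beta_i\alpha_i=d_i-t_i-s_i=e_i-j_i$.

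(b) Consider $x\colon E_i\to E_{i+1}$ and $y\colon E_{i+1}\to E_i$. We have $z_{i+1}=b_i-\dim(\ker x\cap\im y)$. So $a_i+b_i\le d_i+z_{i+1}$, with equality if $\ker x\subset\im y$. Likewise $a_i+b_i\leq d_{i+1}+z_i$, with equality if $\ker y\subset\im x$. If both inclusions fail, take a map $\xi$ of rank one which kills $\im y$ and sends a vector of $\ker x\setminus\im y$ to a vector of $\ker y\setminus\im x$. Then $x+\epsilon\xi$ has the same products with $y$ and larger rank, which is impossible.

(c) Since $xy=yx=0$ on $E_i$, we remain in $\Lambda$ if we let $\GL(E_i)$ act on the two arrows between $E_{i-1}$ and $E_i$ only. So the images of the two arrows into $E_i$ are in general position, and so are the kernels of the two arrows out of $E_i$.

(d) By (c), $j_i=(d_{i-1}-a_{i-1}-b_{i-1})+(d_{i+1}-a_i-b_i)$. Now apply (b).
\end{proof}

\subsection{Two components and a double cover}\label{ssec:cover}

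In this subsection $d$ is $(2,4,4,4,2)$ or $(1,2,3,4,3,2,1)$. Let $X\subset\Lambda$ be the set of points such that, for every even $p$, the space $S_p=\ker\beta_p$ has dimension $d_p/2$ and contains $\im\alpha_p$. Put $T_p=E_p/S_p$.

\begin{lemma}\label{lem:X}
The variety $X$ is smooth and its closure is a component of $\Lambda$. On this component $t_i=d_i/2$ for even $i$ and $t_i=0$ for odd $i$. For $d=(1,2,3,4,3,2,1)$ the component is $\overline{\Lambda_{C_\hex}}$.
\end{lemma}

\begin{proof}
Every arrow has exactly one even end. A point of $X$ amounts to an independent choice, for each even $p$, of the subspace $S_p$, an injection $T_p\to E_{p-1}\oplus E_{p+1}$, and a map from the cokernel of this injection to $S_p$. The relations at odd vertices are then automatic. So $X$ is smooth and irreducible of dimension $\sum_{p\text{ even}}d_p(d_{p-1}+d_{p+1})=\dim V$.

For odd $i$ we have $d_i=\dim T_{i-1}+\dim T_{i+1}$, so generically $T_{i-1}\oplus T_{i+1}\to E_i$ is an isomorphism. For even $p$, generically $\im\alpha_p=S_p$. This gives the values of $t_i$.

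For the second dimension vector, the Jordan blocks of $x$ are those of the generic diagrams
\[
E_1\to S_2,\qquad T_2\to E_3\to S_4,\qquad T_4\to E_5\to S_6,\qquad T_6\to E_7,
\]
and these give $\underline m_\hex$.
\end{proof}

Now let $d=(1,2,3,4,3,2,1)$. At a generic point of $X$, identify $E_i$ with $T_{i-1}\oplus T_{i+1}$ for odd $i$. The remaining arrows are then determined by the maps $\zeta_p\colon T_p\to S_p$ induced by $xy$, for $p=2,4,6$, and the maps
\[
\gamma\colon T_4\to S_2,\qquad \delta\colon T_2\to S_4,\qquad \gamma'\colon T_4\to S_6,\qquad \delta'\colon T_6\to S_4
\]
induced by $x^2$ or $y^2$. Any choice of these seven maps gives a point of $X$. Define maps $T_4\to S_4$ by
\[
A=\zeta_4-\delta\zeta_2^{-1}\gamma,\qquad B=\zeta_4-\delta'\zeta_6^{-1}\gamma',
\]
and put $g=B^{-1}A\in\operatorname{End}(T_4)$.

Take the $\zeta_p$ to be identity matrices, $\delta$ and $\delta'$ the standard basis vectors, $\gamma=(1-u,-1)$ and $\gamma'=(v,0)$. Then $g$ has trace $u+v+1$ and determinant $u$. Its discriminant $(u+v+1)^2-4u$ is not a square in $\CC[u,v]$. A rational square root of a regular function on a smooth variety is regular, so the discriminant of $g$ is not a square in the function field of $X$.

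Choose a dense open $H$-stable subset $\Lambda^\circ\subset X\cap\Lambda^{\rm gen}_{C_\hex}\cap\Lambda_{C_\hex^*}$ on which the identifications above hold, the maps $\zeta_p$, $A$, $B$ are invertible, $\delta T_2+\delta'T_6=S_4$, and $g$ has distinct eigenvalues. The eigenlines of $g$ form a \emph{connected} \'etale double cover
\[
\tau\colon\widetilde\Lambda\to\Lambda^\circ .
\]
Write $\tau_*\one=\one\oplus\mathcal L$. Then $\mathcal L$ is a non-trivial local system of rank one.

\subsection{The ABV-packets in rank at most $16$}

\begin{corollary}\label{cor:main}
Let $F$ be a $p$-adic field. All ABV-packets of $\GL_n(F)$ are singletons if and only if $n\le15$. For $n=16$, the parameters with non-singleton packets are exactly the twists of $\phi_\KS$ and $\phi_\hex$ by characters of $W_F$, and
\[
\Pi^\ABV_{\phi_\KS}=\{\pi_\KS,\pi_\psi\},\qquad \Pi^\ABV_{\phi_\hex}=\{\pi_\hex,\pi_\Speh\}.
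\]
\end{corollary}

\begin{proof}
We apply Theorem~\ref{thm:geometric} below. By Section~\ref{ssec:moduli}, a corona for $\GL_n(F)$ gives a coronal pair with $|d|\le n$. So there is none for $n\leq 15$. If $n=16$, then $|d|=16$ and the support of $d$ is an interval. Hence $\lambda$ consists of characters in a single string, and $\phi$ is one of the stated twists. For $n>16$, add to $\phi_\KS$ a total of $n-16$ copies of a character from another string. This changes neither $V$ nor its orbits.
\end{proof}

\section{The main geometric result}

\begin{theorem}\label{thm:geometric}
Up to translation of the vertices, the coronal pairs with $|d|\le16$ are exactly $(C_\KS,C_\psi)$ and $(C_\hex,C_\Speh)$. Moreover, on $\Lambda^\circ$,
\[
\Evs_{C_\hex}\IC(\one_C)\cong
\begin{cases}
\mathcal T & C=C_\hex,\\
\mathcal T\otimes\mathcal L & C=C_\Speh,\\
0&\text{otherwise,}
\end{cases}
\]
where $\mathcal T$ is a local system of rank one.
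\end{theorem}

The pair $(C_\KS,C_\psi)$ is coronal by \cite[Theorem 7.2.1]{KS}. Sections~\ref{ssec:reduction}--\ref{ssec:cases} show that there is at most one other pair, and Section~\ref{ssec:hexcalc} treats it.

\subsection{Reduction of the problem}\label{ssec:reduction}

For a coronal pair $(C,C')$, unprimed invariants refer to $C$ and primed ones to $C'$.

\begin{lemma}\label{lem:reduction}
Let $(C,C')$ be a coronal pair and let $i$ be a vertex. Then $t'_i\le t_i$. If $t_i'=t_i$, there are coronal pairs whose dimension vectors are obtained from $d$ by replacing $d_i$ with $d_i-t_i$, and with $d_i-c_i+t_i$. If $t_i=c_i=0$, the second pair has dimension vector $d$, and the invariants of its first orbit satisfy
\begin{equation}\label{eq:reflect}
a_i^\sharp=d_i-d_{i-1}+a_{i-1},\qquad a_l^\sharp=a_l\quad(l>i).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:orientation} we may use the orientation $\Omega$ which takes $y$ between $i$ and $i+1$ and takes $x$ elsewhere. Then $V_\Omega=V'\times\Hom(\widetilde E,E_i)$, where $\widetilde E=E_{i-1}\oplus E_{i+1}$ and the second coordinate is $\alpha_i$. Let $O,O'\subset V_\Omega$ correspond to $C,C'$. Since $O\subset\overline{O'}$, we have $t_i'\le t_i$.

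Suppose $t_i'=t_i$, and put $r=d_i-t_i$ and $r'=\dim\widetilde E-r=d_i-c_i+t_i$. On the open set where $\rank\alpha_i\geq r$, the sheaf $\IC(\one_{O'})$ is supported on the smooth closed subvariety where $\rank\alpha_i=r$. Taking the kernel of $\alpha_i$ maps this subvariety smoothly onto
\[
Y=V'\times\Gr(r',\widetilde E),
\]
and the fibres are $\GL(E_i)$-orbits. So $O$ and $O'$ are the preimages of distinct orbits $Q,Q'\subset Y$ of $\prod_{l\neq i}\GL(E_l)$. Singular supports are compatible with open restriction, closed embeddings and smooth pullback. Hence our hypothesis is equivalent to
\[
T^*_QY\subset\SSu(\IC(\one_{Q'})).
\]
This condition does not involve $E_i$. Reversing the argument with $E_i=\CC^r$ gives the first pair.

The variety $Y$ is also the quotient by $\GL_{r'}$ of the open subset of $V'\times\Hom(\CC^{r'},\widetilde E)$ where the second coordinate is injective. Pulling back $Q$ and $Q'$ gives the second pair, for the orientation in which $i$ is a source. In its first orbit, the new space at $i$ is $\ker\alpha_i$ and the new arrow to $E_{i+1}$ is the projection. The kernel of this projection is $\ker(x|_{E_{i-1}})$, and the arrows in $V'$ are unchanged. This gives \eqref{eq:reflect}.
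\end{proof}

We refer to the operation \eqref{eq:reflect} as \emph{reflection at $i$}. Call a coronal pair \emph{minimal} if $|d|$ is least among all coronal pairs; thus $|d|\leq16$. Transposition, reversal and reflection preserve minimality. Call a vertex $i$ \emph{concave} if $c_i>0$, and \emph{tight} if it is concave and $e_i=2$.

\begin{lemma}\label{lem:minimal}
For a minimal pair the following hold.
\begin{enumerate}
\item[(a)] $t_i'\le(t_i-1)_+$ and $s_i'\le(s_i-1)_+$ for all $i$.
\item[(b)] If $i$ is concave, then $t_i,s_i\geq1$ and $2\le j_i\le e_i$; in particular $d_i\geq 3$.
\item[(c)] If $p$ is tight, then $\im\alpha_p=\ker\beta_p$ at a generic point of $\Lambda_C$. Hence $t_p+s_p=d_p$ and $z_{p-1}=z_{p+1}=0$.
\item[(d)] If $i$ is concave, then $z_i>0$. Hence the neighbours of a concave vertex lie in the support of $d$ and are not tight.
\end{enumerate}
\end{lemma}

\begin{proof}
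Part (a) follows from Lemma~\ref{lem:reduction} and transposition.

If $i$ is concave and $t_i=0$, Lemma~\ref{lem:reduction} replaces $d_i$ by $d_i-c_i<d_i$, contrary to minimality. So $t_i\geq1$, and likewise $s_i\geq1$. By (a), $j_i\geq j_i'+2\geq2$. Lemma~\ref{lem:generic}(a) gives $j_i\le e_i$, which proves (b). If $e_i=2$, the same lemma gives $\beta_i\alpha_i=0$ and hence (c).

A vertex which is not concave has $e_i\geq d_i$. So (b) yields
\begin{equation}\label{eq:growth}
d_{i-1}+d_{i+1}\geq d_i+2\qquad\text{whenever } d_i\geq2 .
\end{equation}

Suppose (d) fails. Among the concave vertices with $z_i=0$, choose $i$ with $d_i$ largest. At most one of $d_{i\pm1}$ exceeds $d_i$. By Lemma~\ref{lem:generic}(d) and $j_i\geq2$, we may assume after reversal that
\[
d_i+2+z_{i+1}\ \le\ d_{i+1}\ \le\ 2d_i-1 .
\]
If $z_{i+1}=0$, then $i+1$ is not concave, by the choice of $i$. So $d_i\geq3$, $d_{i+1}\geq5$ and $d_{i+2}\geq d_{i+1}+2\geq7$. Then \eqref{eq:growth} gives $d_{i+3}\geq4$, and $|d|\geq19$.

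If $z_{i+1}>0$, then $d_i\geq4$ and $d_{i+1}\geq d_i+3\geq 7$, and \eqref{eq:growth} gives $d_{i+2}\geq5$. Thus $d=(4,7,5)$. Its last vertex is concave, and it has $z=0$ because a neighbouring space is zero. This contradicts the choice of $i$.
\end{proof}

\subsection{Three dimension vectors}

\begin{proposition}\label{prop:three}
A minimal pair has dimension vector $(1,2,3,3,3,2,1)$, $(2,4,4,4,2)$ or $(1,2,3,4,3,2,1)$.
\end{proposition}

\begin{proof}
\emph{No two concave vertices are adjacent.} Suppose $i$ and $i+1$ are concave. By reversal we may assume $d_i\geq d_{i+1}$. By Lemma~\ref{lem:minimal}(d), none of $i-1,i,i+1$ is tight. So $e_i,e_{i+1}\geq3$, which gives
\[
d_{i+1}\geq4,\qquad d_{i-1}\geq3,\qquad d_{i-1}+d_{i+2}=e_i+e_{i+1}\geq6 .
\]
Whether or not $i-1$ is concave, $e_{i-1}\geq3$, so $d_{i-2}+d_i\geq d_{i-1}+3\geq6$. These five entries therefore sum to at least $16$. Equality forces $d=(2,3,4,4,3)$, which violates \eqref{eq:growth} at the first vertex.

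Since $d$ is non-zero and finitely supported, some vertex is concave. Before the first concave vertex $p$, the differences $d_i-d_{i-1}$, $i\le p$, are non-decreasing. So $\sigma=d_p-d_{p-1}$ is at least $1$. The mirror statement holds after the last concave vertex $q$, with $\sigma'=d_q-d_{q+1}\geq1$.

\emph{Suppose $p=q$.} Then $d_{p-l}\geq d_p-l\sigma$ and $d_{p+l}\geq d_p-l\sigma'$ for $l\geq0$. Also $\sigma+\sigma'=c_p\le d_p-2$, so $d_p\geq 4$. If $d_p\geq6$, the five central entries sum to at least $5d_p-3(d_p-2)\geq18$. If $d_p=5$, then one of $\sigma,\sigma'$ is $1$ and the other is at most $2$, so $|d|\geq15+3$. If $d_p=4$, then $\sigma=\sigma'=1$ and $d=(1,2,3,4,3,2,1)$.

\emph{Suppose $p<q$.} Then $q\geq p+2$, the vertex $p+1$ is not concave, and $d_{p+1}\geq\sigma+2\geq3$ by \eqref{eq:growth}. We have $d_p\geq3$ and $d_{p-1}\geq1$. So if $\sum_{i\le p}d_i\le6$, the part of $d$ up to $p$ is one of
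\[
(1,3),\quad(1,4),\quad(1,5),\quad(2,4),\quad(1,2,3).
\]
In the first three cases $d_{p+1}\geq d_p+1$. Then $d_{p+2}\geq d_{p+1}+1$, since $p+1$ is not concave, and $d_{p+3}\geq3$ by \eqref{eq:growth}. This forces $d=(1,3,4,5,3)$, whose last vertex is concave, contrary to Lemma~\ref{lem:minimal}(d). Hence $\sum_{i\le p}d_i\geq6$, with equality only for $(2,4)$ and $(1,2,3)$.

Symmetrically, $\sum_{i\geq q}d_i\geq6$ and $d_{q-1}\geq3$. Therefore $q=p+2$ and $d_{p+1}\in\{3,4\}$. If $d_{p+1}=3$, then $\sigma=\sigma'=1$. So $d$ begins $1,2,\dots,d_p$ and ends $d_q,\dots,2,1$, which leaves only $(1,2,3,3,3,2,1)$. If $d_{p+1}=4$, both sums equal $6$. The beginning $(1,2,3,4)$ is not concave at $p$, so $d=(2,4,4,4,2)$.
\end{proof}

\subsection{The orbits in a minimal pair}\label{ssec:cases}

All concave vertices of these three vectors are tight. At a tight vertex $p$, Lemma~\ref{lem:minimal}(c) shows that arrows out of $E_p$ have rank at most $t_p$, and arrows into $E_p$ have rank at most $s_p$. Since $z_p\geq1$ and $z_{p\pm1}=0$, Lemma~\ref{lem:generic}(b) gives
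\begin{equation}\label{eq:tight}
\begin{aligned}
(a_p,b_p)&=(t_p,s_p)&&\text{if } d_{p+1}\geq d_p-1,\\
(a_{p-1},b_{p-1})&=(s_p,t_p)&&\text{if } d_{p-1}\geq d_p-1 .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:cases}
A minimal pair $(C,C')$ has dimension vector $(2,4,4,4,2)$ or $(1,2,3,4,3,2,1)$, and $\overline{\Lambda_C}=\overline X$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $(d,p)$ be $((1,2,3,3,3,2,1),3)$ or $((1,2,3,4,3,2,1),4)$. Both lines of \eqref{eq:tight} apply. We claim that $t_p\neq p-1$.

Consider any minimal pair with $t_p=p-1$, or equivalently $a_p=p-1$. It has $a_{p-1}=1$ and $b_{p-1}=p-1$, so $t_{p-1}=0$. Reflection at $p-1$ preserves $a_p$, so $1=a_{p-1}^\sharp=1+a_{p-2}$. Thus \emph{every} such pair has $a_{p-2}=0$. Then $b_{p-2}=p-2$ by Lemma~\ref{lem:generic}(b), so $t_{p-2}=0$. Reflection at $p-2$ now produces such a pair with $a^\sharp_{p-2}\geq1$. This contradiction proves the claim.

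By transposition $s_p\neq p-1$ as well. Since $t_p+s_p=p$ and $t_p,s_p\geq1$, the case $p=3$ is impossible. In the case $p=4$ we get $t_4=s_4=2$.

\emph{Step 2.} Let $d=(1,2,3,4,3,2,1)$. By Step 1, every minimal pair with this dimension vector has $a_3=b_3=2$ and $z_3=0$. Also $a_2+b_2=2$ by Lemma~\ref{lem:generic}(b). If $a_2=2$, then $t_3=0$ by Lemma~\ref{lem:generic}(c), and reflection at $3$ gives $a_3^\sharp=3$, which is impossible. By transposition $b_2\neq2$. So $a_2=b_2=1$ for every such pair.

Suppose $z_2=0$. Then $a_1+b_1=1$, and after transposition we may assume $a_1=1$. Lemma~\ref{lem:generic}(c) gives $t_2=0$, and reflection at $2$ gives $a_2^\sharp=2$, which is impossible.

So $xy=yx$ has rank one on $E_2$. It is nilpotent, so its image and kernel are the same line. All four arrows at $E_2$ have rank one. Hence this line is the image of both incoming arrows and the kernel of both outgoing ones. By reversal the same holds at $E_6$. Thus a generic point of $\Lambda_C$ lies in $X$.

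\emph{Step 3.} Let $d=(2,4,4,4,2)$. By \eqref{eq:tight}, $a_2=t_2$. Suppose $t_2=3$. Then $a_1\le s_2=1$, while $a_1+b_1\geq3$ by Lemma~\ref{lem:generic}(b). So $b_1=2$ and $t_1=0$. Reflection at $1$ gives a minimal pair with $a_2^\sharp=3$ and $a_1^\sharp=2$. This contradicts the bound $a_1\le 1$ just obtained for such pairs. By transposition $s_2\ne3$, so $t_2=s_2=2$. By reversal $t_4=s_4=2$. Again a generic point of $\Lambda_C$ lies in $X$.
\end{proof}

\begin{proposition}\label{prop:unique}
Up to translation, every coronal pair with $|d|\le16$ is $(C_\KS,C_\psi)$ or $(C_\hex,C_\Speh)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cases}, minimal pairs have $|d|=16$. So every coronal pair with $|d|\le16$ is minimal, and $C$ is determined by $d$.

A generic point of $\Lambda_{C'}$ makes $E$ a graded $\CC[x,y]$-module, generated by $t_i'$ elements in each degree $i$. The numbers $t_i'$ are bounded by Lemmas~\ref{lem:X} and~\ref{lem:minimal}(a).

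If $d=(1,2,3,4,3,2,1)$, then $E$ is generated by one element of $E_4$. So it is a quotient of $\CC[x,y]/(x^4,y^4)$, and equals this module because both have dimension $16$. The Jordan blocks of $x$ give $C'=C_\Speh$. Also $C=C_\hex$ by Lemma~\ref{lem:X}.

If $d=(2,4,4,4,2)$, then $E$ is generated by one element of $E_2$ and one of $E_4$. In the same way $E\cong\CC[x,y]/(x^4,y^2)\oplus\CC[x,y]/(x^2,y^4)$. So there is at most one coronal pair with this dimension vector, and it must be $(C_\KS,C_\psi)$.
\end{proof}

\subsection{$\Evs_{C_\hex}\IC(\one_{C_\Speh})$}\label{ssec:hexcalc}

Let $d=(1,2,3,4,3,2,1)$. Let $L$ denote a collection of complete flags $L_i^0\subset L_i^1\subset\dots\subset L_i^{d_i}=E_i$. Call an arrow $E_i\to E_{i'}$ \emph{adapted} to $L$ if, for all $m\geq1$, it maps $L_i^m$ into $L_{i'}^m$ when $d_{i'}>d_i$, and into $L_{i'}^{m-1}$ when $d_{i'}<d_i$. The adapted elements of $V$ form a subspace of dimension $20$, whose annihilator consists of the adapted elements of $V^*$. The flags form an $H$-homogeneous variety of dimension $14$. So
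\[
\widetilde C=\{(x,L)\mid x\in V\text{ is adapted to }L\}
\]
is smooth of dimension $34$, and the projection $\rho\colon\widetilde C\to V$ is proper and equivariant. Put $\mathcal R=\rho_*\one_{\widetilde C}[34]$.

\begin{lemma}\label{lem:ranktwo}
On $\Lambda^\circ$ we have $\Evs_{C_\hex}\mathcal R\cong\tau_*\mathcal M$ for a rank one local system $\mathcal M$ on $\widetilde\Lambda$.
\end{lemma}

\begin{proof}
Consider $f(x,L,y)=\langle x,y\rangle$ on $\widetilde C\times C_\hex^*$. The tangent bundle is spanned by the directions in which only $x$ moves and by the actions of $\mathfrak h$ on the two factors. So the critical scheme of $f$ is defined by the conditions that $y$ is adapted to $L$ and that $[x,y]=0$. The second condition cuts out the vector bundle $\Lambda_{C^*_\hex}$ in $V\times C_\hex^*$, and $\Lambda^\circ$ is open in this bundle. Over $\Lambda^\circ$, the critical scheme is therefore the scheme of flags to which both $x$ and $y$ are adapted. We determine it using the notation of Section~\ref{ssec:cover}.

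Since $xE_1=S_2$, we have $L_2^1=S_2$. Since $xE_3=S_4$, the space $L_4^3$ is the preimage of a line $\ell\subset T_4$. The space $L_3^2$ contains $xE_2+yL_4^3=T_2\oplus\ell$, so it equals this sum. The condition $yL_3^1=0$ now forces
\[
L_3^1=\{(-\zeta_2^{-1}\gamma v,v)\mid v\in\ell\},\qquad\text{whence}\qquad L_4^1=xL_3^1=A\ell .
\]
In the same way $\ell$ determines $L_6^1$, $L_5^2$ and $L_5^1$, and $L_4^1=B\ell$. So $\ell$ is stable under $g=B^{-1}A$. Finally $L_4^2$ contains $\delta T_2+\delta'T_6=S_4$, so $L_4^2=S_4$. Conversely, for any $g$-stable line these formulas define flags to which $x$ and $y$ are adapted.

Each step identifies two subbundles of equal rank, one contained in the other. So the argument is valid over any base scheme, and the critical scheme over $\Lambda^\circ$ is $\widetilde\Lambda$. It is smooth, so $f$ is a Morse--Bott function along it, and the vanishing cycles of the constant sheaf form a rank one local system on $\widetilde\Lambda$, up to the perverse shift. Vanishing cycles commute with proper direct image, and the lemma follows.
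\end{proof}

\begin{lemma}\label{lem:summand}
$\IC(\one_{C_\hex})$ is a direct summand of $\mathcal R$.
\end{lemma}

\begin{proof}
Fix $(x,y)\in\Lambda^\circ$ and a small slice $\Sigma$ through $x$ transverse to $C_\hex$. By equivariance, $\widetilde\Sigma=\rho^{-1}(\Sigma)$ is smooth of dimension $34-26=8$. Let $Y\subset\rho^{-1}(x)$ be the subvariety where $L_4^2=S_4$. On it $L_2^1=S_2$ and $L_6^1=S_6$. The remaining conditions split into two independent groups:
\begin{align*}
&L_3^1+T_2\subset L_3^2, && xL_3^1\subset L_4^1\subset S_4;\\
&L_5^1\subset L_5^2\cap\ker x, && S_4\subset L_4^3,\quad xL_4^3\subset L_5^2 .
\end{align*}
The first group describes the blow-up of $\PP(E_3)$ at the two distinct points $T_2$ and $\ker x$. The second describes the blow-up of $\PP(E_5^*)$ at the two distinct points given by the planes $\ker x$ and $T_4$. So $Y$ is smooth and projective of dimension $4$.

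The function $\langle\rho(\cdot),y\rangle$ is constant on $Y$. Its differential therefore gives a section of the conormal bundle of $Y$ in $\widetilde\Sigma$, which has rank $4$. At points over $x$, this differential vanishes on the $\mathfrak h$-directions, and these together with $T\widetilde\Sigma$ span $T\widetilde C$. So the zeros of the section are the flags in $Y$ to which $y$ is adapted. By the proof of Lemma~\ref{lem:ranktwo} there are exactly two. Isolated zeros of a holomorphic section count positively, so the self-intersection number $Y\cdot Y$ in $\widetilde\Sigma$ is non-zero.

The fundamental class of $Y$ defines a morphism $\one_x\to\rho_*\one_{\widetilde\Sigma}[8]$, and by duality a morphism in the other direction. Their composite is multiplication by $Y\cdot Y$. So the skyscraper sheaf $\one_x$ is a summand of $\rho_*\one_{\widetilde\Sigma}[8]=\mathcal R|_\Sigma[-26]$. By the decomposition theorem \cite{BBD}, $\mathcal R$ is a sum of shifts of sheaves $\IC(\one_C)$. Only $C=C_\hex$ can contribute a skyscraper summand on $\Sigma$.
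\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geometric}]
By Proposition~\ref{prop:unique}, $\Evs_{C_\hex}\IC(\one_C)=0$ unless $C$ is $C_\hex$ or $C_\Speh$. Let $\mathcal T$ and $\mathcal E$ be the local systems on $\Lambda^\circ$ for these two orbits; $\mathcal T$ has rank one. The decomposition theorem and Lemmas~\ref{lem:ranktwo} and~\ref{lem:summand} give
\[
\tau_*\mathcal M\cong\mathcal T^{\oplus m}\oplus\mathcal E^{\oplus m'},\qquad m\geq1,\quad m'\geq0 .
\]
By adjunction there is a non-zero map $\tau^*\mathcal T\to\mathcal M$. It is an isomorphism because $\widetilde\Lambda$ is connected. Hence $\tau_*\mathcal M\cong\mathcal T\oplus(\mathcal T\otimes\mathcal L)$. Since $\mathcal L$ is non-trivial, $m=m'=1$ and $\mathcal E\cong\mathcal T\otimes\mathcal L$. In particular $(C_\hex,C_\Speh)$ is coronal.
\end{proof}

\section{Multiples of a Langlands parameter}\label{sec:multiples}

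\subsection{Tame parameters}

The \emph{complexity} of a component $Z$ of $\Lambda$ is the codimension of a generic $H$-orbit in $Z$. Call $Z$ \emph{tame} if there are a graded decomposition $E=E^{(1)}\oplus\dots\oplus E^{(m)}$ and components $Z_a$ for the spaces $E^{(a)}$, each of complexity at most one, such that $H\cdot(Z_1\times\dots\times Z_m)$ is dense in $Z$. We apply both terms to $\phi$ through $\overline{\Lambda_{C_\phi}}$.

Parameters of complexity one are tame. So are all parameters for which $d$ has no six consecutive non-zero entries. Indeed, every component is the closure of a direct sum of generically indecomposable components \cite[Theorem 1.1]{CBS}. These have complexity at most one because the preprojective algebra of type $A_5$ is of tame representation type; see \cite{GS}.

\begin{theorem}\label{thm:multiples}
Let $\phi$ be a tame Langlands parameter for $\GL_n(F)$ of positive complexity. For every $k\geq1$, the packet $\Pi^\ABV_{\phi^{\oplus k}}$ has at least $\lfloor k/2\rfloor+1$ elements.
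\end{theorem}

The example $\phi_1\oplus\phi_1=\phi_\KS$ shows that the bound is sharp for $k=2$.

\begin{corollary}\label{cor:criterion}
For a tame parameter $\phi$ the following are equivalent:
\begin{enumerate}
\item $\Lambda_{C_\phi}$ has an open orbit;
\item $\Pi^\ABV_{\phi^{\oplus k}}$ is a singleton for every $k\geq1$;
\item $\Pi^\ABV_{\phi\oplus\phi}$ is a singleton.
\end{enumerate}
\end{corollary}

\begin{proof}
The orbit of $(x,y)$ is open in $\Lambda_{C_\phi}$ exactly when $h\mapsto[h,y]$ maps the centralizer of $x$ in $\mathfrak h$ onto the conormal space at $x$. This persists after tensoring with $\gl_k$. So (1) implies (2) by \cite[Theorem 4.2]{Droschl}. Clearly (2) implies (3), and (3) implies (1) by Theorem~\ref{thm:multiples}.
\end{proof}

\subsection{Equivariant perverse sheaves on $\gl_k^m$}

\begin{lemma}\label{lem:diagonal}
Let $G=\GL_k^m$, with Lie algebra $\mathfrak g$, and let $D\subset\mathfrak g$ be the diagonal subalgebra. Let $\mathcal K$ be an equivariant perverse sheaf on a $G$-stable Zariski open neighbourhood of $0$ in $\mathfrak g$. If $0$ lies in the closed support of $\mathcal K$, then $\chi(\mathcal K_s)\neq0$ for some $s\in D$ arbitrarily close to $0$.
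\end{lemma}

\begin{proof}
Shrink the neighbourhood so that it is the preimage of an open subset of $\mathfrak g/\!/G$. The support is closed and invariant, so it contains the semisimple part of each of its points. Let $S$ be an irreducible component through $0$ of the intersection of the support with $D$. Let $s$ be a general point of $S$; it can be taken arbitrarily close to $0$. Let $\mathfrak l$ be the centralizer of $s$, and let $\mathcal N$ be its nilpotent cone. Since $s$ is general, $S$ lies in the centre of $\mathfrak l$.

Near $s+\mathcal N$, the subspace $\mathfrak l$ is transverse to the $G$-orbits. So $\mathcal K|_{\mathfrak l}$ is perverse there, up to shift. Its support there lies in $S+\mathcal N\cong S\times\mathcal N$ and dominates $S$. Its restriction to the general fibre $s+\mathcal N$ is therefore, up to shift, a non-zero equivariant perverse sheaf.

The group of $\mathfrak l$ is a product of general linear groups. Hence the composition factors of this sheaf are intersection cohomology sheaves of nilpotent orbits with constant coefficients. At the vertex of $\mathcal N$, each of these has a non-zero stalk concentrated in even degrees \cite{Lu81}. So their Euler characteristics are all positive, and $\chi(\mathcal K_s)\ne0$.
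\end{proof}

\subsection{Proof of Theorem~\ref{thm:multiples}}

Write $\Phi_y$ for the perverse-exact vanishing cycles functor of $\langle\cdot,y\rangle$. For a perverse sheaf $\mathcal F$, the closed support of $\Phi_y\mathcal F$ is
\begin{equation}\label{eq:support}
\{x'\mid\langle x',y\rangle=0,\ (x',y)\in\SSu(\mathcal F)\};
\end{equation}
see \cite{Massey}, or \cite[Theorem 4.1]{Droschl} for this formulation. The pairing vanishes on $\Lambda$. So when $\mathcal F$ is equivariant, the first condition follows from the second.

\emph{Step 1: a slice.} Let $C=C_\phi$ and $Z=\overline{\Lambda_C}$. Take a generic point $(x,y)=\bigoplus_a(x_a,y_a)$ of $Z$ with $(x_a,y_a)\in Z_a$. Put
\[
W=\{x'\in V\mid[x',y]=0\},\qquad\mathfrak a=\{h\in\mathfrak h\mid[h,y]=0\}.
\]
Then $y\in C^*$, and $x$ is a generic point of $W$.

Each $Z_a$ is the closure of a conormal bundle over the orbit of $y_a$ and has complexity at most one. So its tangent space at $(x_a,y_a)$ is spanned by the orbit directions and one vector $(v_a,0)$, possibly zero, with $[v_a,y_a]=0$. By generic smoothness, the tangent space of $Z$ is spanned by $\mathfrak h\cdot(x,y)$ and the vectors $(v_a,0)$. It contains $W\times 0$, so
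\begin{equation}\label{eq:slice}
W=[\mathfrak a,x]+\textstyle\sum_a\CC v_a .
\end{equation}

The parameter $\phi^{\oplus k}$ corresponds to $E\otimes\CC^k$, and we mark the objects attached to this space by a subscript $k$. Thus $V_k=V\otimes\gl_k$, $W_k=W\otimes\gl_k$, $x_k=x\otimes1$ and $y_k=y\otimes1$, and $C_k$ is the orbit of $x_k$. Let $A_k$ be the stabilizer of $y_k$ in $H_k$. It contains $G=\GL_k^m$, acting on $\bigoplus_aE^{(a)}\otimes\CC^k$. Define a $G$-equivariant map
\[
\iota\colon\mathfrak g\to W_k,\qquad \iota(u_1,\dots,u_m)=x_k+\textstyle\sum_a v_a\otimes u_a .
\]
Tensoring \eqref{eq:slice} with $\gl_k$ shows that the map $A_k\times U\to W_k$, $(h,u)\mapsto h\cdot\iota(u)$, is smooth for some $G$-stable open neighbourhood $U$ of $0$.

In particular, a generic point of $W_k$ is conjugate to $\iota(u)$ with $u\in D$ generic. Such a point is a direct sum of $k$ points of $C$, so it lies in $C_k$. Hence $H_k\cdot(W_k\times\{y_k\})$ is dense in $\overline{\Lambda_{C_k}}$.

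\emph{Step 2: if $\mathcal F$ is an equivariant perverse sheaf on $V_k$ and $(x_k,y_k)\in\SSu(\mathcal F)$, then $\Lambda_{C_k}\subset\SSu(\mathcal F)$.}

By \eqref{eq:support}, $\Phi_{y_k}\mathcal F$ is an $A_k$-equivariant perverse sheaf on $W_k$ whose support contains $x_k$. By Step 1, $\mathcal K=\iota^*\Phi_{y_k}\mathcal F$ is, up to shift, a $G$-equivariant perverse sheaf on $U$ whose support contains $0$.

Let $u\in D$. The compact diagonal torus of $\GL_k$ fixes $\iota(u)$ and preserves $\langle\cdot,y_k\rangle$. So it acts on a Milnor ball at $\iota(u)$ and on the Milnor fibre. Its non-trivial orbits have Euler characteristic zero. Hence $\chi(\mathcal K_u)$ can be computed from the vanishing cycles of the restriction of $\mathcal F$ to the fixed locus $V^k$.

The class of this restriction in the Grothendieck group is a linear combination of external products of sheaves $\IC(\one_{C'})$. By the Thom--Sebastiani formula, $\chi(\mathcal K_u)$ is a fixed linear combination of products of numbers
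\[
\chi\bigl((\Phi_y\IC(\one_{C'}))_{x'}\bigr),
\]
where $x'\in W$ runs over the $k$ diagonal blocks of $\iota(u)$. These are finitely many constructible functions of $x'$, and we may assume that they are constant near the generic point $x$. So $\chi(\mathcal K_u)$ is constant for $u\in D$ near $0$.

By Lemma~\ref{lem:diagonal} this constant is non-zero. The support of $\mathcal K$ therefore contains a neighbourhood of $0$ in $D$, and by invariance it is all of $U$. So $\Phi_{y_k}\mathcal F$ has support $W_k$. Step 2 now follows from \eqref{eq:support} and the end of Step 1.

\emph{Step 3: self-extensions.} Let $\kappa>0$ be the complexity of $Z$. The space
\[
P=\{(x',y')\in V\times V^*\mid[x',y]+[x,y']=0\}
\]
is the symplectic orthogonal of $\mathfrak h\cdot(x,y)$, so $\dim P=\dim V+\kappa$. The elements of $P$ with $x'\in[\mathfrak h,x]$ form a subspace of dimension at most $\dim C+\operatorname{codim}C=\dim V$. Hence we can choose $(x',y')\in P$ with $x'\notin[\mathfrak h,x]$.

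For $0\le r\le k/2$, let $N_r\in\gl_k$ have rank $r$ and square zero. The elements
\[
x_k+x'\otimes N_r\qquad\text{and}\qquad y_k+y'\otimes N_r
\]
commute, so they give a point of $\Lambda_{C_{k,r}}$, where $C_{k,r}$ is the orbit of the first. The closure of the $\GL_k$-orbit of this point contains $(x_k,y_k)$. Thus
\[
(x_k,y_k)\in\overline{\Lambda_{C_{k,r}}}\subset\SSu(\IC(\one_{C_{k,r}})).
\]
By Step 2, the representation attached to $C_{k,r}$ lies in $\Pi^\ABV_{\phi^{\oplus k}}$.

It remains to see that the orbits $C_{k,r}$ are distinct. Let $M$ be the quiver representation given by $x$, and let $M'$ be the self-extension of $M$ given by $x'$. It does not split, because $x'\notin[\mathfrak h,x]$. Comparing $\dim\Hom(M,M')$ with $2\dim\operatorname{End}(M)$ shows that $M'\not\cong M\oplus M$. The orbit $C_{k,r}$ corresponds to $M'^{\oplus r}\oplus M^{\oplus(k-2r)}$. These representations are pairwise non-isomorphic by the Krull--Schmidt theorem.
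\qed

\subsection{A question on parameters that are not tame}\label{ssec:question}

If $\Lambda_{C_\phi}$ has no open orbit, must some multiple $\phi^{\oplus k}$ have a corona? A positive answer would extend the equivalence of (1) and (2) in Corollary~\ref{cor:criterion} to all parameters. We have not been able to decide this. Our proof uses tameness to make a generic point of the slice diagonalizable, and we have no substitute for that step in general.

\begin{thebibliography}{CFMMX}

\bibitem[ABV]{ABV} J.~Adams, D.~Barbasch and D.~Vogan, \emph{The Langlands classification and irreducible characters for real reductive groups}, Progr. Math. 104, Birkh\"auser, 1992.

\bibitem[Ba]{Baumann} P.~Baumann, \emph{The canonical basis and the quantum Frobenius morphism}, preprint.

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[CBS]{CBS} W.~Crawley-Boevey and J.~Schr\"oer, \emph{Irreducible components of varieties of modules}, J. Reine Angew. Math. 553 (2002), 201--220.

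\bibitem[CFK]{CFK} C.~Cunningham, A.~Fiori and N.~Kitt, \emph{Appearance of the Kashiwara--Saito singularity in the representation theory of $p$-adic $\GL(16)$}, Pacific J. Math. 321, 239--282; arXiv:2103.04538.

\bibitem[CFMMX]{CFMMX} C.~Cunningham, A.~Fiori, A.~Moussaoui, J.~Mracek and B.~Xu, \emph{Arthur packets for $p$-adic groups by way of microlocal vanishing cycles of perverse sheaves, with examples}, Mem. Amer. Math. Soc. 276 (2022).

\bibitem[CR]{CR} C.~Cunningham and M.~Ray, \emph{Proof of Vogan's conjecture on Arthur packets for $\GL_n$ over $p$-adic fields}, arXiv:2302.10300.

\bibitem[Dr]{Droschl} J.~Droschl, \emph{Socle formulas and pole orders in type A via vanishing cycles}, arXiv:2612.02107.

\bibitem[GS]{GS} C.~Geiss and J.~Schr\"oer, \emph{Extension-orthogonal components of preprojective varieties}, Trans. Amer. Math. Soc. 357 (2005), 1953--1962.

\bibitem[Ha]{Hazeltine} A.~Hazeltine, \emph{Functoriality and the theta correspondence}, arXiv:2604.03095.

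\bibitem[KS]{KS} M.~Kashiwara and Y.~Saito, \emph{Geometric construction of crystal bases}, Duke Math. J. 89 (1997), 9--36.

\bibitem[KSch]{KSch} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.

\bibitem[Le]{Leclerc} B.~Leclerc, \emph{Imaginary vectors in the dual canonical basis of $U_q(\mathfrak n)$}, Transform. Groups 8 (2003), 95--104.

\bibitem[Lo]{Lo} C.-H.~Lo, \emph{Vogan's conjecture on local Arthur packets of $p$-adic $\GL_n$ and a combinatorial lemma}, Pacific J. Math. 333 (2024).

\bibitem[Lu1]{Lu81} G.~Lusztig, \emph{Green polynomials and singularities of unipotent classes}, Adv. Math. 42 (1981), 169--178.

\bibitem[Lu2]{Lu91} G.~Lusztig, \emph{Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. 4 (1991), 365--421.

\bibitem[Ma]{Massey} D.~Massey, \emph{Perverse cohomology and the vanishing index theorem}, Topology Appl. 125 (2002), 299--313.

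\bibitem[VW]{VW} K.~Vilonen and G.~Williamson, \emph{Characteristic cycles and decomposition numbers}, arXiv:1208.1198.

\bibitem[Vo]{Vogan} D.~Vogan, \emph{The local Langlands conjecture}, Contemp. Math. 145 (1993), 305--379.

\bibitem[WB]{WB} G.~Williamson, \emph{Modular intersection cohomology complexes on flag varieties}, with an appendix by T.~Braden, Math. Z. 272 (2012), 697--727.

\end{thebibliography}

\end{document}
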